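\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Fundamental Limits of Coded Caching: From Linear Prefetching to Nonlinear Prefetching in Large Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard coded caching schemes, whether their prefetching is uncoded or coded, store linear functions of the files. We show that this restriction costs a constant factor in the delivery rate, no matter how large the system is. Consider $K$ users and $N=\lceil\alpha K\rceil$ files, where $\alpha>1$ is arbitrary. A nonlinear scheme is given whose rate is at most $K(1-(\lambda-\epsilon)M)$, where $\lambda=\alpha-\sqrt{\alpha^2-1}$, on an interval of cache sizes $M$ that does not shrink with $K$. The constant $\lambda$ is optimal. Every code with linear prefetching, even with nonlinear delivery, is then shown to need a rate of at least $K(1-(\lambda-\eta)M)$ for large $K$, where $\eta>0$ depends only on $\alpha$. It also follows that uncoded prefetching loses a constant factor at every fixed $M\in(0,\alpha)$. Both the scheme and the outer bound come from a connection to distributed storage. Linear prefetching hides an exact-repair regenerating code in the delivery, and inherits its limitations. They can be avoided by caching positions in the files instead of symbols.
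\end{abstract}

\section{Introduction}

A cache lets a network move traffic from busy hours to idle ones. When many users share a link, their caches can do more, since one coded transmission may then serve several users who want different data.

Maddah-Ali and Niesen \cite{MAN} formulated this problem as follows. A server holds $N$ files of equal size, and each of $K$ users has a cache of the size of $M$ files. The caches are filled in a prefetching phase, before any request is known. In the delivery phase each user requests one file, and the server multicasts a message of the size of $R$ files, from which every user must recover its request. The goal is to find the optimal tradeoff between the memory $M$ and the worst-case rate $R$.

The tradeoff is known when prefetching is uncoded \cite{Yu18}, and it is known within a factor of $2.00884$ in general \cite{Yu19}. Coded prefetching improves on uncoded prefetching for small caches when $N\le K$ \cite{CFL,TC,GV}, and Zhang and Tian \cite{ZT} showed that the schemes of \cite{Yu18} and \cite{TC} are the two ends of a single family. All of these schemes are linear. Linear codes are known to be insufficient in network coding \cite{DFZ} and index coding \cite{LS}, but the networks that show this were designed for the purpose. In the caching problem, linear and general outer bounds already differ for $N=K=3$ \cite{Tian18,CaoXu}. One might still hope that such differences are confined to small systems, so that a rich enough linear family attains the optimal rate up to a factor $1+o(1)$ as the system grows.

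In this work we show that no linear family does. For every ratio $\alpha=N/K>1$, nonlinear prefetching beats all linear prefetching by a factor that stays bounded away from one as $K\to\infty$. We also determine exactly the slope at which a small cache reduces the rate per user in a large system. The factor gained is small, and we do not determine the whole tradeoff.

The paper proceeds as follows. Section \ref{sec:pre} reviews existing results and the tools we need. Section \ref{sec:idea} explains the connection to regenerating codes and the idea of the new scheme. The main results are stated in Section \ref{sec:main}. The scheme is presented and analyzed in Section \ref{sec:scheme}, and the outer bounds are proved in Section \ref{sec:outer}. Section \ref{sec:conclusion} concludes, and the appendix proves a known lemma for completeness.

\section{Relevant Results and Preliminaries}
\label{sec:pre}

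We first recall what is known for small caches when $N>K$, then give the necessary background on regenerating codes, and finally fix the definitions. We write $I_n=\{1,\ldots,n\}$ and $x^+=\max(x,0)$.

\subsection{Existing Results on Uncoded Prefetching}

For $N\ge K$, the scheme of \cite{MAN} is optimal among those with uncoded prefetching \cite{Yu18}. Its rate for small caches is
\begin{align}
R_{\rm unc}(M)=K-\frac{K(K+1)}{2N}M,\qquad 0\le M\le N/K. \label{eqn:unc}
\end{align}
When $N/K\to\alpha$, the rate per user thus decreases with slope $1/(2\alpha)$.

\subsection{Existing Results on Coded Prefetching}

The schemes in \cite{CFL,TC,GV} cache linear combinations of symbols from different files, and use the delivery to resolve them. They are designed for $N\le K$, where every file can be requested. For arbitrary codes, Yu {\em et al.} \cite[Theorem 2]{Yu19} proved an outer bound that matches (\ref{eqn:unc}) when $N\ge K(K+1)/2$. When $N/K\to\alpha>1$, it gives $R\ge K(1-(\lambda+o(1))M)$, where
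\begin{align}
\lambda\triangleq\alpha-\sqrt{\alpha^2-1}=\frac{1}{\alpha+\sqrt{\alpha^2-1}}>\frac1{2\alpha}. \label{eqn:lambda}
\end{align}
Note that $\lambda$ is the root in $(0,1)$ of $\lambda^2-2\alpha\lambda+1=0$.

\subsection{Exact-Repair Regenerating Codes}

In an $(n,n-1,n-1)$ exact-repair regenerating code \cite{Dimakis}, each of $n$ nodes can be rebuilt from short helper messages sent by the other nodes. These codes satisfy the following bound, which is met by the layered codes of \cite{Layered}.

\begin{lemma}
\label{lemma:repair}
Let $V_1,\ldots,V_n$ be finite random variables with $H(V_j)\le A$. For $i\ne j$ let $S_{ij}$ be a function of $V_i$ with $H(S_{ij})\le\beta$, and suppose that each $V_j$ is a function of $(S_{ij})_{i\ne j}$. Then for every integer $r\ge1$,
\begin{align}
H(V_1,\ldots,V_n)\le\frac{r-1}{r+1}\,nA+\frac{n(n-1)}{r(r+1)}\,\beta. \label{eqn:repair}
\end{align}
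\end{lemma}

The bound was proved for linear codes in \cite{PK,Duursma}, and for arbitrary codes by Tian \cite{Tian26}. A short proof of the form above is given in the appendix.

\subsection{Codes, Linear Prefetching and Covering}

The files $W_1,\ldots,W_N$ are independent and uniform on a finite alphabet $\mathcal{W}$. In a code with memory $M$ and rate $R$, the cache $Z_k$ of user $k$ is a function of the files with at most $|\mathcal{W}|^M$ values. For each demand vector $\boldsymbol{d}\in I_N^K$, the transmission $X_{\boldsymbol{d}}$ is a function of the files with at most $|\mathcal{W}|^R$ values, and user $k$ recovers $W_{d_k}$ from $(\boldsymbol{d},Z_k,X_{\boldsymbol{d}})$ without error.

\begin{definition}
A code has {\em linear prefetching} if $\mathcal{W}$ is a vector space over a finite field and each $Z_k$ is a linear function of the files. The transmissions and the decoders are unrestricted. We write $R^*(M)$ for the least $R$ such that $(M,R)$ is a limit of memory-rate pairs of codes, and $R_{\rm lin}(M)$ for the same quantity under linear prefetching.
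\end{definition}

The function $R^*$ is convex by space-sharing. We shall also use the standard covering argument \cite{Lovasz}, which turns a random guess that is occasionally right into a code that is always right.

\begin{lemma}
\label{lemma:cover}
Suppose each element of a finite set $\mathcal{S}$ is served by a random variable $Y$ with probability at least $p>0$. If $T$ is large enough in terms of $|\mathcal{S}|$, there is a list of at most $(2/p)^T$ sequences of $T$ values of $Y$ such that every element of $\mathcal{S}^T$ is served, in all $T$ coordinates, by some member of the list.
\end{lemma}
\begin{proof}
Draw $\lfloor p^{-T}T\ln|\mathcal{S}|\rfloor+1$ independent sequences of independent copies of $Y$. The expected number of elements of $\mathcal{S}^T$ not served is less than one, and $T\ln|\mathcal{S}|+1\le 2^T$ for large $T$.
\end{proof}

\section{A Connection to Regenerating Codes and Prefetching by Pointers}
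\label{sec:idea}

This section is informal, and the proofs do not depend on it.

\subsection{The Connection}

Take one symbol from each of $c$ files. Instead of all $c$ symbols, a user may cache their syndrome with respect to a $[c,\ell]$ maximum distance separable (MDS) code, which has only $c-\ell$ symbols. If $n-1\ge\ell$ of these files are later requested by other users, the cache provides $n-1-\ell$ linear equations on the requested symbols.

Consider $n$ users, each holding such equations on the files of the other $n-1$. A transmission that depends on these $n$ files leaves a list of possibilities for them, and the logarithm of the list size is the amount saved over sending the files. On this list, each file is determined by $n-1-\ell$ equations that involve one symbol from each of the other files. The list is therefore a regenerating code with $A=n-1-\ell$ and $\beta=1$. The cut-set bound of \cite{Dimakis} would allow a saving of
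\begin{align}
\sigma(n)\triangleq\binom n2-\binom{\ell+1}2 \label{eqn:sigma}
\end{align}
symbols. The loss here is quadratic in $\ell$ while the reduction in memory is linear in $\ell$, so a small ratio $\ell/c$ would always pay. However, Lemma \ref{lemma:repair} with $r=2$ limits the saving to $\binom n2-n\ell/3$, and this loss is linear in $\ell$.

\subsection{Pointers and an Example}

Replace each symbol by a table of $L=q^{c-\ell}$ symbols of $\F_q$, and let the user cache a {\em position} at which the entries of the $c$ tables form a codeword. This pointer also has $c-\ell$ symbols, and it imposes the same number of equations. But no file sends a short helper message any more, because the entry that matters depends on all the other files. The argument above no longer applies, and we shall see that nearly $\sigma(n)$ symbols can be saved.

Take $n=3$ and $\ell=1$, with the repetition code. Each user then knows a position at which two tables, wanted by the other two users, agree. By Lemma \ref{lemma:cover} it suffices that the users guess their tables from common randomness with a good probability. Independent guesses produce the three known coincidences with probability $q^{-3}$, and we want to raise this to about $q^{-1}$.

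Attach a random integer vector, called a label, to every position, and let each user adopt the label at its own pointer. Call two labels compatible if their norms and inner product take prescribed values, chosen so that three pairwise compatible labels must sum to zero. In suitable dimensions two labels are compatible quite often, while three are so with probability about $1/q$. At each position, a user guesses a symbol shared with its partner if its label is compatible with that of the position, and guesses independently otherwise. The single event that the three adopted labels are compatible now produces all three coincidences. The guesses at the other positions become biased, but the bias can be cancelled exactly.

Forcing a linear equation through norms is the idea of Behrend \cite{Behrend}, and the compatibility graph is of the type introduced by Ruzsa and Szemer\'edi \cite{RS}. Such graphs were used in \cite{STD} for a different purpose, namely to reduce the subpacketization of uncoded prefetching.

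\section{The Low-Memory Tradeoff in Large Systems}
\label{sec:main}

Fix $\alpha>1$, let $N=\lceil\alpha K\rceil$, and let $\lambda$ be as in (\ref{eqn:lambda}).

\begin{theorem}
\label{theorem:main}
For every $\epsilon>0$ there are $M_0>0$ and $K_0$, depending only on $\alpha$ and $\epsilon$, such that
\begin{align*}
1-(\lambda+\epsilon)M\le\frac{R^*(M)}K\le1-(\lambda-\epsilon)M\qquad\text{for all }K\ge K_0\text{ and }0\le M\le M_0.
\end{align*}
\end{theorem}

The lower bound is that of \cite{Yu19}. The contribution is the upper bound with $M_0$ independent of $K$, which makes the saving a constant fraction of the rate. The next theorem shows that this performance requires nonlinear caches.

\begin{theorem}
\label{theorem:linear}
There are $\eta>0$ and $K_0$, depending only on $\alpha$, such that
\begin{align*}
\frac{R_{\rm lin}(M)}K\ge1-(\lambda-\eta)M\qquad\text{for all }K\ge K_0\text{ and }M\ge0.
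\end{align*}
\end{theorem}

\begin{corollary}
\label{corollary:gap}
Let $\alpha>1$. For every sufficiently small fixed $M>0$,
\begin{align*}
\limsup_{K\to\infty}\frac{R^*(M)}{R_{\rm lin}(M)}<1.
\end{align*}
Moreover, $\limsup_{K\to\infty}R^*(M)/R_{\rm unc}(M)<1$ for every fixed $M\in(0,\alpha)$.
\end{corollary}
\begin{proof}
Take $\epsilon=\eta/2$ in Theorem \ref{theorem:main}. For $M\le M_0$ and large $K$, we get $R_{\rm lin}(M)-R^*(M)\ge\eta MK/2$, while $R_{\rm lin}(M)\le K$. For the second claim, $R_{\rm unc}-R^*$ is nonnegative and concave on $[0,N/K]$ by (\ref{eqn:unc}). It is of order $K$ at a fixed small $M$, since $R_{\rm unc}\ge R_{\rm lin}$. Hence it is of order $K$ at every fixed $M\in(0,\alpha)$.
\end{proof}

For example, with twice as many files as users, the optimal slope is $2-\sqrt3\approx0.268$, while uncoded prefetching gives $0.25$.

\section{The New Coding Scheme}
\label{sec:scheme}

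We give the prefetching and delivery strategies, then prove two lemmas on which the delivery rests, and finally compute the rate. The delivery is split into small clusters of users, whose size does not depend on $K$.

Fix integers $1\le\ell<c$, and assume $N>c$. Let $q\ge2^{(c+1)^2}$ be the power of two provided by Lemma \ref{lemma:labels} below, and let $L=q^{c-\ell}$. A {\em table} is a function $I_L\to\F_q$. Let $T$ be large enough for the applications of Lemma \ref{lemma:cover} below. None of $q,L,T$ depends on $N$ or $K$. In this section sizes are counted in symbols of $\F_q$.

\subsection{The Prefetching Strategy}

For each $\mathcal{B}\subseteq I_N$ with $|\mathcal{B}|=c$, fix a Reed--Solomon code $\mathcal{C}_{\mathcal{B}}\subseteq\F_q^{\mathcal{B}}$ of dimension $\ell$. File $W_i$ consists of segments $W_{i,k,\mathcal{B}}$, one for each $k\in I_K$ and each such $\mathcal{B}$ containing $i$. Each segment is a sequence of $T$ tables, so the file size is
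\begin{align*}
F=K\binom{N-1}{c-1}LT.
\end{align*}

Given tables $(A_i)_{i\in\mathcal{B}}$, call $z\in I_L$ a {\em pointer} if $(A_i(z))_{i\in\mathcal{B}}\in\mathcal{C}_{\mathcal{B}}$. A pointer may not exist. After adding independent uniform tables to the $A_i$, however, one exists with probability $1-(1-1/L)^L\ge1/2$. By Lemma \ref{lemma:cover}, there is a fixed list of at most $4^T\le q^T$ additive shifts such that, for any value of the segments $(W_{i,k,\mathcal{B}})_{i\in\mathcal{B}}$, some shift produces a pointer in each of the $T$ coordinates.

For each $(k,\mathcal{B})$, the server takes the first such shift, and user $k$ caches the first pointer in each of the $T$ coordinates. Denote the shifted segments by $\tilde W_{i,k,\mathcal{B}}$. The memory used is
\begin{align}
M_K=\frac{\binom Nc(c-\ell)T}F=\frac{N(c-\ell)}{KcL}\ge\frac{\alpha(c-\ell)}{cL}\triangleq M_0. \label{eqn:memory}
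\end{align}

\subsection{The Delivery Strategy}

Let $\ell+2\le n\le c+1$, and for each $k\in I_n$ let $\mathcal{C}_k\subseteq\F_q^{I_n\setminus\{k\}}$ be a linear MDS code of dimension $\ell$. A {\em configuration} consists of positions $z_1,\ldots,z_n\in I_L$ and tables $A_{jk}$, for distinct $j,k\in I_n$, such that
\begin{align}
(A_{jk}(z_k))_{j\ne k}\in\mathcal{C}_k,\qquad k\in I_n. \label{eqn:config}
\end{align}
Receiver $j$ knows $z_j$ and wants $(A_{jk})_{k\ne j}$. The following proposition is proved in the next subsection.

\begin{prop}
\label{prop:cluster}
For any $T$ configurations, a single message of $(n(n-1)L-\sigma(n)+3)T$ symbols allows every receiver to recover all the tables it wants.
\end{prop}

Fix a demand vector $\boldsymbol{d}$. Call a user {\em single} if no other user requests its file. For each $\mathcal{D}\subseteq I_N$ with $|\mathcal{D}|=c+1$, the {\em cluster} of $\mathcal{D}$ is the set of single users $k$ with $d_k\in\mathcal{D}$. Let $n_{\mathcal{D}}\le c+1$ be its size. The server transmits the following.
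\begin{enumerate}
\item For each $(k,\mathcal{B})$, the index of its shift, using $T$ symbols.
\item For each $\mathcal{D}$ with $n_{\mathcal{D}}\ge\ell+2$, the message of Proposition \ref{prop:cluster} for the users in its cluster. Here the $T$ tables $A_{jk}$ are those of the segment $\tilde W_{d_j,k,\mathcal{D}\setminus\{d_k\}}$, and the $T$ positions $z_k$ are the pointers cached by user $k$ for $\mathcal{D}\setminus\{d_k\}$.
\item All remaining segments of the requested files, uncoded.
\end{enumerate}
In step 2, condition (\ref{eqn:config}) holds with $\mathcal{C}_k$ the restriction of $\mathcal{C}_{\mathcal{D}\setminus\{d_k\}}$ to the files of the other users in the cluster. This restriction is an MDS code of dimension $\ell$.

\subsection{Two Auxiliary Lemmas}

The first lemma constructs the labels and their compatibility relations $\mathcal{E}_{jk}$.

\begin{lemma}
\label{lemma:labels}
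There is a power of two $q\ge2^{(c+1)^2}$ such that, for each $n$ with $\ell+2\le n\le c+1$, there are a finite set $\mathcal{U}$ and a set $\mathcal{K}\subseteq\mathcal{U}^n$ with the following properties, where $\mathcal{E}_{jk}\triangleq\{(u_j,u_k):\boldsymbol{u}\in\mathcal{K}\}$.
\begin{enumerate}
\item[(a)] $|\mathcal{K}|\ge|\mathcal{U}|^n\,q^{-\binom{n-\ell}2-1}$.
\item[(b)] Let $\boldsymbol{u}\in\mathcal{K}$ and $k\in I_n$, and let $v$ be uniform on $\mathcal{U}$. The distribution $\pi_k$ of the random set $\{j\ne k:(u_j,v)\in\mathcal{E}_{jk}\}$ does not depend on $\boldsymbol{u}$.
\item[(c)] $\pi_k(J)\le q^{-(|J|-\ell)^+}$ for every $J\subseteq I_n\setminus\{k\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{P}$ be the space of real polynomials of degree less than $n-\ell$. An $n\times n$ matrix $a$ with entries in $I_Q$ defines an alternating bilinear form on $\mathcal{P}$ by
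\begin{align*}
\omega_a(f,g)=\sum_{s,j\in I_n}a_{sj}\big(f(s)g(j)-g(s)f(j)\big).
\end{align*}
This form is determined by its values on $\binom{n-\ell}2$ pairs of monomials, which are integers of magnitude $O(Q)$. Hence at most $CQ^{\binom{n-\ell}2}$ forms occur, where $C$ depends only on $c$. Let $\Gamma_n$ be a largest set of matrices sharing the same form. Choose a power of two $Q\ge\max(eC,2^{(c+1)^2})$, let $b$ be a common multiple of the numbers $|\Gamma_n|$, and set $q=Q^b$.

Now fix $n$ and write $\Gamma=\Gamma_n$. Let $\mathcal{U}=(I_Q^n)^b$. We identify $\boldsymbol{u}\in\mathcal{U}^n$ with a sequence of $b$ matrices, where $u_k=(u_k^{(1)},\ldots,u_k^{(b)})$ lists their $k$-th rows. Let $\mathcal{K}$ be the set of sequences in $\Gamma^b$ in which every element of $\Gamma$ appears equally often. Then
\begin{align*}
\frac{|\mathcal{K}|}{|\mathcal{U}|^n}\ge\frac{(|\Gamma|!)^{b/|\Gamma|}}{Q^{n^2b}}\ge\left(\frac{|\Gamma|}{eQ^{n^2}}\right)^b\ge(eC)^{-b}q^{-\binom{n-\ell}2},
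\end{align*}
which gives (a). Permutations of the $b$ coordinates act transitively on $\mathcal{K}$, and they preserve each $\mathcal{E}_{jk}$ and the uniform distribution on $\mathcal{U}$. This gives (b).

For (c) we may assume $|J|>\ell$. Fix $\boldsymbol{u}\in\mathcal{K}$, and suppose $(u_j,v)\in\mathcal{E}_{jk}$ for all $j\in J$. Let $J'=J\cup\{k\}$ and $f(x)=\prod_{s\in I_n\setminus J'}(x-s)$, so that $f\in\mathcal{P}$ and $f(k)\ne0$. Let $g\in\mathcal{P}$ be any polynomial that vanishes on $I_n\setminus J$. Since $f$ and $g$ both vanish on $I_n\setminus J'$, we can write
\begin{align*}
\omega_a(f,g)=\sum_{s\in J'}\phi_s(a_s),\qquad\text{with}\quad\phi_k(a_k)=f(k)\sum_{j\in I_n}g(j)a_{kj},
\end{align*}
where $\phi_s$ is a linear function of the row $a_s$. Let $\omega$ be the common value of $\omega_a(f,g)$ on $\Gamma$. Then
\begin{align}
\sum_{i=1}^b\Big(\sum_{s\in J'}\phi_s(u_s^{(i)})-\omega\Big)^2=0. \label{eqn:squares}
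\end{align}
Expand the square. Each resulting sum over $i$ involves at most two of the labels $u_s$, and is unchanged when the coordinates of those labels are permuted together. For each $j\in J$, the pair $(u_j,v)$ is such a permutation of $(u_j,u_k)$, because $\mathcal{K}$ is a single orbit. So none of these sums changes when $u_k$ is replaced by $v$, and (\ref{eqn:squares}) remains true. Every square then vanishes, and thus $\phi_k(v^{(i)})=\phi_k(u_k^{(i)})$ for all $i$.

The vectors $(g(1),\ldots,g(n))$ obtained in this way form a space of dimension $|J|-\ell$. Each row $v^{(i)}$ therefore lies in a fixed affine subspace of $\mathbb{R}^n$ of codimension $|J|-\ell$, which contains at most a fraction $Q^{-(|J|-\ell)}$ of $I_Q^n$. Multiplying over the $b$ rows gives (c).
\end{proof}

The second lemma uses the labels to guess the tables.

\begin{lemma}
\label{lemma:guess}
There are a random variable $Y$ and functions $\psi_1,\ldots,\psi_n$ such that, for every configuration,
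\begin{align*}
\Pr\big[\psi_j(Y,z_j)=(A_{jk})_{k\ne j}\text{ for all }j\in I_n\big]\ge q^{-n(n-1)L+\sigma(n)-2}.
\end{align*}
\end{lemma}
\begin{proof}
Define a distribution $P_k$ on $\F_q^{I_n\setminus\{k\}}$ as follows. Draw $J$ from $\pi_k$, fill the coordinates in $J$ from a uniform codeword of $\mathcal{C}_k$, and fill the others independently and uniformly. By the MDS property, the codeword takes any given value on $J$ with probability at most $q^{-\min(|J|,\ell)}$. Lemma \ref{lemma:labels}(c) then gives, for every $x$,
\begin{align*}
P_k(x)\le\sum_Jq^{-(|J|-\ell)^+}\,q^{-\min(|J|,\ell)}\,q^{-(n-1-|J|)}=2^{n-1}q^{-(n-1)}.
\end{align*}
Hence there is a distribution $P_k'$ for which
\begin{align}
2^{-n}P_k+(1-2^{-n})P'_k\quad\text{is uniform on }\F_q^{I_n\setminus\{k\}}. \label{eqn:uniform}
\end{align}

The variable $Y$ consists of independent {\em cells}, one for each $(k,z)\in I_n\times I_L$. Cell $(k,z)$ contains five independent items: a uniform label $v\in\mathcal{U}$, a flag that is raised with probability $2^{-n}$, a uniform codeword $\theta\in\mathcal{C}_k$, a uniform vector $\nu\in\F_q^{I_n\setminus\{k\}}$, and a vector $\nu'$ with distribution $P'_k$. Receiver $j$ adopts the label $u_j$ of cell $(j,z_j)$. For $k\ne j$ and $z\in I_L$, it reads cell $(k,z)$ and guesses
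\begin{align*}
\hat A_{jk}(z)=\begin{cases}
\theta_j,&\text{if the flag is raised and }(u_j,v)\in\mathcal{E}_{jk},\\
\nu_j,&\text{if the flag is raised and }(u_j,v)\notin\mathcal{E}_{jk},\\
\nu'_j,&\text{if the flag is not raised.}
\end{cases}
\end{align*}

Fix a configuration. Consider the event that $(u_1,\ldots,u_n)\in\mathcal{K}$ and that, for each $k$, cell $(k,z_k)$ has its flag raised and has the codeword in (\ref{eqn:config}) as its $\theta$. By Lemma \ref{lemma:labels}(a), this event has probability at least $q^{-\binom{n-\ell}2-1}\,2^{-n^2}q^{-n\ell}$. When it occurs, all the guesses made from these $n$ cells are correct.

Condition on any contents of these $n$ cells for which the event occurs. By Lemma \ref{lemma:labels}(b), the vector $(\hat A_{jk}(z))_{j\ne k}$ guessed from any other cell $(k,z)$ has the distribution in (\ref{eqn:uniform}), and these vectors are independent. They are therefore all correct with probability exactly $q^{-n(n-1)(L-1)}$. The claim follows from $2^{n^2}\le q$ and the identity $n(n-1)-n\ell-\binom{n-\ell}2=\sigma(n)$.
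\end{proof}

Proposition \ref{prop:cluster} now follows from Lemma \ref{lemma:cover}, applied to the set of configurations. The message is the index of a member of the list for which all the guesses are correct.

\subsection{The Correctness and the Rate of the Coding Scheme}

A user that is not single receives its whole file in step 3. A single user recovers the segments sent in step 2 by Proposition \ref{prop:cluster}, and removes their shifts using step 1. So the scheme is correct for all files and all demands.

The segment $W_{d_j,k,\mathcal{B}}$ can be used only in the cluster of $\mathcal{B}\cup\{d_k\}$, so different clusters use different segments. Each message in step 2 is $(\sigma(n_{\mathcal{D}})-3)T$ symbols shorter than the segments it replaces. Let $K'$ be the number of single users. Since $\sigma(n)\le0$ for $n\le\ell+1$, and since two single users lie together in $\binom{N-2}{c-1}$ clusters, step 2 saves at least
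\begin{align*}
T\sum_{\mathcal{D}}(\sigma(n_{\mathcal{D}})-3)=T\binom{K'}2\binom{N-2}{c-1}-T\left[\binom{\ell+1}2+3\right]\binom N{c+1}
\end{align*}
symbols. At most $K-(K-K')/2$ distinct files are requested, and
\begin{align*}
T\left[\binom K2-\binom{K'}2\right]\binom{N-2}{c-1}\le(K-K')\frac FL\le(K-K')\frac F2.
\end{align*}
Thus the bound obtained for $K'=K$ holds for every demand vector. Including step 1, the rate $R$ satisfies
\begin{align*}
(K-R)F\ge T\binom K2\binom{N-2}{c-1}-T\left[\binom{\ell+1}2+3\right]\binom N{c+1}-TK\binom Nc.
\end{align*}
Dividing by $KM_KF=K\binom Nc(c-\ell)T$ gives
\begin{align}
\frac{K-R}{KM_K}\ge\frac1{c-\ell}\left(\frac{(K-1)c(N-c)}{2N(N-1)}-\left[\binom{\ell+1}2+3\right]\frac{N-c}{K(c+1)}-1\right). \label{eqn:slope}
\end{align}
As $K\to\infty$, the right side tends to
\begin{align}
\frac1{c-\ell}\left(\frac c{2\alpha}-\left[\binom{\ell+1}2+3\right]\frac\alpha{c+1}-1\right). \label{eqn:limit}
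\end{align}
Take $\ell=\lfloor\lambda c/\alpha\rfloor$. As $c\to\infty$, (\ref{eqn:limit}) tends to $(1-\lambda^2)/(2(\alpha-\lambda))=\lambda$. We can therefore fix $c$, depending only on $\alpha$ and $\epsilon$, so that (\ref{eqn:slope}) is at least $\lambda-\epsilon$ for all large $K$. Space-sharing with the point $(0,K)$ gives the upper bound in Theorem \ref{theorem:main}, with $M_0$ as in (\ref{eqn:memory}).

\section{The Outer Bounds}
\label{sec:outer}

We prove two bounds. The first holds for all codes, and it improves when the caches of different users overlap. The second holds for linear prefetching, and it is strong when they overlap little. Theorem \ref{theorem:linear} follows by combining them.

In this section entropies, dimensions and logarithms of cardinalities are measured in files. Running one copy of a code for each permutation of the users and each permutation of the files preserves $M$, $R$ and linear prefetching (see \cite{Tian18}). We may thus assume that the joint entropy of $u$ caches given $w$ files depends only on $u$ and $w$. Denote it by $h(u,w)$. By submodularity, $h$ is nondecreasing and concave in $u$, with $h(0,w)=0$ and $h(u,w)\le uM$. Since the files are independent, $h$ is nonincreasing and concave in $w$, with $h(u,N)=0$. In particular,
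\begin{align}
\frac{h(u,w)}u\text{ is nonincreasing in }u,\qquad\frac{h(u,w)}{N-w}\text{ is nondecreasing in }w. \label{eqn:mono}
\end{align}
Let $X$ be the transmission for the demand vector $(1,\ldots,K)$.

\subsection{A Bound for All Codes}

For $k\in I_K$ define
\begin{align*}
y_k=\frac{h(k,k-1)}k,\qquad y'_k=\frac{h(k,k)}k,\qquad\Delta_k=y'_k-y_{k+1}\ge0,
\end{align*}
where $y_{K+1}\triangleq0$. Let $m$ be the least positive integer with $(K-m)(K-m+1)\le2m(N-K)$. Then $m/K\to\lambda$ as $K\to\infty$. The next lemma follows the argument of \cite{Yu19}, but keeps the terms $\Delta_j$.

\begin{lemma}
\label{lemma:chain}
Every code satisfies
\begin{align*}
K-R\le mM-\frac mN\sum_{j=m+1}^K(K-j)\Delta_j.
\end{align*}
\end{lemma}
\begin{proof}
Expand the mutual information between $X$ and the sequence $Z_1,W_1,\ldots,Z_K,W_K$ by the chain rule, and keep the terms of the files. Since $(X,Z_k)$ determines $W_k$,
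\begin{align*}
R\ge\sum_{k=1}^KH(W_k|Z_1,\ldots,Z_k,W_1,\ldots,W_{k-1})=K-\sum_{k=1}^Kk(y_k-y'_k).
\end{align*}
Summation by parts turns this into
\begin{align}
K-R\le\sum_{k=1}^Ky_k-\sum_{j=1}^Kj\Delta_j. \label{eqn:parts}
\end{align}
By (\ref{eqn:mono}) we have $y_k/(N-k+1)\le(y_{k+1}+\Delta_k)/(N-k)$, and hence
\begin{align*}
y_k\le(N-k+1)\sum_{j=k}^K\frac{\Delta_j}{N-j}.
\end{align*}
Use this in (\ref{eqn:parts}) for $k>m$, and use $y_k\le M$ for $k\le m$. The coefficient of $\Delta_j$ is negative for $j\le m$. For $j>m$ it is
\begin{align*}
\sum_{k=m+1}^j\frac{N-k+1}{N-j}-j=\frac{(j-m)(j-m+1)}{2(N-j)}-m\le\frac{m(N-K)}{N-j}-m\le-\frac{m(K-j)}N,
\end{align*}
which proves the lemma.
\end{proof}

Dropping the sum gives the lower bound in Theorem \ref{theorem:main}, whose proof is now complete.

\subsection{A Bound for Linear Prefetching}

Define
\begin{align*}
y=\frac{h(K,K)}K,\qquad\gamma=\max_{0\le u\le K}\big(h(u,K)-uy\big),\qquad s=\max_{r\in\{1,2,\ldots\}}\frac1{\alpha+(\alpha-1)r+1/r}.
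\end{align*}
The quantity $\gamma$ measures the overlap of the caches once the requested files are known. For every $r\ge1$ we have $((\alpha-1)r+1/r)^2>(\alpha-1)^2+2(\alpha-1)=\alpha^2-1$. By (\ref{eqn:lambda}), it follows that $s<\lambda<1$.

\begin{lemma}
\label{lemma:linear}
For $2\le n\le K$, every code with linear prefetching satisfies
\begin{align*}
K-R\le\left(1+\frac nK\right)^2\left(s+\frac1{n(\alpha-1)}\right)KM+\left(3n+\frac2{\alpha-1}\right)\gamma.
\end{align*}
\end{lemma}
\begin{proof}
Split the users into $n$ groups of sizes $a_1,\ldots,a_n\le a\triangleq\lceil K/n\rceil$. Let $V_j$ be the vector of files requested by group $j$, let $V=(V_1,\ldots,V_n)$, and let $V_0$ be the vector of the $N-K$ unrequested files.

Among the linear functionals spanned by the caches of group $j$, those that involve only a given set of $w$ files form a space of dimension $h(a_j,0)-h(a_j,w)$. After a change of basis, these caches can thus be written as
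\begin{align*}
\Big(\sum_{i=1}^nC_{ij}V_i,\ \ G_j(V,V_0)\Big),
\end{align*}
where the first component is a basis of the functionals that do not involve $V_0$, and $G_j$ has dimension $h(a_j,K)$. By (\ref{eqn:mono}), the first component has dimension
\begin{align*}
h(a_j,0)-h(a_j,K)\le a(M-y)\triangleq A.
\end{align*}
By concavity in $w$, the rank of $C_{ij}$ is
\begin{align*}
h(a_j,K-a_i)-h(a_j,K)\le\frac{a_i\,h(a_j,K)}{N-K}\le\frac{a(ay+\gamma)}{(\alpha-1)K}\triangleq\beta.
\end{align*}

Take the most frequent value of the tuple $\big(X,(G_j)_{j\in I_n},(C_{jj}V_j)_{j\in I_n}\big)$. The set of libraries $(V,V_0)$ that produce it has log-cardinality at least $N-R-\sum_jh(a_j,K)-n\beta$. For fixed $V$, the map $V_0\mapsto(G_j)_{j\in I_n}$ is affine of rank $h(K,K)$, so its fibers have log-cardinality at most $N-K-h(K,K)$. The set $\mathcal{L}$ of values of $V$ that occur in these libraries therefore satisfies
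\begin{align}
B\triangleq\log|\mathcal{L}|\ge K-R-\Big(\sum_jh(a_j,K)-h(K,K)\Big)-n\beta\ge K-R-n\gamma-n\beta. \label{eqn:list}
\end{align}

On these libraries $X$ and $G_j$ are constant. Since group $j$ decodes its files, $V_j$ is a function of $\sum_iC_{ij}V_i$ on $\mathcal{L}$. Moreover, the term $C_{jj}V_j$ is constant on $\mathcal{L}$. If $V$ is uniform on $\mathcal{L}$, then $H(V_j)\le A$, and Lemma \ref{lemma:repair} applies with $S_{ij}=C_{ij}V_i$. With $P=nA$ and $E=n^2\beta$, it gives
\begin{align}
B\le\frac{r-1}{r+1}P+\frac E{r(r+1)},\qquad r=1,2,\ldots \label{eqn:PE}
\end{align}

We claim that $B\le s(P+(\alpha-1)E)$. This is clear if $P=0$, since $B\le P$. If $E\le P$, then (\ref{eqn:PE}) with $r=1$ gives $B\le E/2\le(P+(\alpha-1)E)/(2\alpha)$, and $1/(2\alpha)\le s$. Otherwise $(r-1)P\le E\le rP$ for some $r\ge2$, so $(P,E)$ is a nonnegative combination of the two points $(1,t)$ with $t\in\{r-1,r\}$. At each of these points, the right side of (\ref{eqn:PE}) equals
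\begin{align*}
\frac t{t+1}=\frac{1+(\alpha-1)t}{\alpha+(\alpha-1)t+1/t}\le s\,(1+(\alpha-1)t),
\end{align*}
which proves the claim.

Finally let $\kappa=1+n/K\le2$, so that $na\le\kappa K$. Then
\begin{align*}
P\le\kappa K(M-y),\qquad(\alpha-1)E\le\kappa^2Ky+2n\gamma,\qquad n\beta\le\frac{\kappa^2KM}{n(\alpha-1)}+\frac{2\gamma}{\alpha-1}.
\end{align*}
Substituting these bounds and the claim into (\ref{eqn:list}) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:linear}}

Let $\eta_1=(\lambda-s)/4$. Fix $n\ge2$ with $1/(n(\alpha-1))\le\eta_1$. Then fix $\delta>0$ so small that $2\delta<1-\lambda$ and
\begin{align}
\left(3n+\frac2{\alpha-1}\right)\left(1+\frac{2\alpha}{\alpha-1}\right)\delta\le\eta_1. \label{eqn:delta}
\end{align}
Let $\mathcal{J}$ be the set of integers in $[(1-2\delta)K,(1-\delta)K]$. For large $K$, every $j\in\mathcal{J}$ satisfies $m<j<K$. Consider a code with linear prefetching. The terms $o(1)$ below do not depend on the code or on $M$.

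Suppose first that $\Delta_j\ge\delta M/K$ for all $j\in\mathcal{J}$. Lemma \ref{lemma:chain} then gives
\begin{align*}
K-R\le mM-\frac mN(\delta K-1)\,\delta K\,\frac{\delta M}K=\left(\lambda-\frac{\lambda\delta^3}\alpha+o(1)\right)KM.
\end{align*}

Suppose instead that $\Delta_j<\delta M/K$ for some $j\in\mathcal{J}$. We have $h(j,j)=jy'_j$ and $h(j+1,j)=(j+1)(y'_j-\Delta_j)$. The concave sequence $h(\cdot,j)$ lies below the line through these two consecutive values. So for every integer $0\le u\le K$,
\begin{align*}
h(u,K)\le h(u,j)\le uy'_j+(j-u)(j+1)\Delta_j\le uy'_j+\delta KM.
\end{align*}
By (\ref{eqn:mono}) we also have
\begin{align*}
y\ge\frac{h(j,K)}K\ge\frac jK\cdot\frac{N-K}{N-j}\,y'_j\ge\left(1-2\delta-\frac{2\delta}{\alpha-1}\right)y'_j\ge y'_j-\frac{2\alpha\delta}{\alpha-1}M.
\end{align*}
Together these give $\gamma\le(1+2\alpha/(\alpha-1))\,\delta KM$. Lemma \ref{lemma:linear} and (\ref{eqn:delta}) now yield
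\begin{align*}
K-R\le(s+2\eta_1+o(1))KM=(\lambda-2\eta_1+o(1))KM.
\end{align*}

In both cases $K-R\le(\lambda-\eta)KM$ for all large $K$, where $\eta=\min\{\eta_1,\lambda\delta^3/(2\alpha)\}$. This inequality passes to limits of memory-rate pairs, which proves the theorem.

\section{Conclusion}
\label{sec:conclusion}

When the files outnumber the users by any fixed ratio, linear prefetching does not attain the leading-order term of the optimal delivery rate for small caches. No unification or refinement of linear schemes can therefore characterize the tradeoff, even asymptotically. The obstacle is the gap between exact repair and the cut-set bound in distributed storage, and caching pointers avoids it.

These results are information theoretic. The file size of the scheme is polynomial in $K$, but its tables are very long, so the constant $M_0$, and with it the factor in Corollary \ref{corollary:gap}, is far too small to matter in practice. We have not determined how large the advantage of nonlinear prefetching can be, nor the exact slope under linear prefetching. The results also leave open whether the scheme of \cite{MAN} is optimal among all codes when $N\to\infty$ with $K$ and $M/N$ fixed.

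\section*{Appendix: Proof of Lemma \ref{lemma:repair}}

The proof combines the ordered repair inequality of Duursma \cite{Duursma} with conditional copying, the tool used by Tian \cite{Tian26}. Write $V=(V_1,\ldots,V_n)$, $V_{>i}=(V_{i+1},\ldots,V_n)$ and $B=H(V)$. For a finite random variable $U$ jointly distributed with $V$, let $\Sigma(U)=\sum_{i<j}H(S_{ij}|U)$.

Fix $j$. The messages $(S_{ij})_{i<j}$ together with $V_{>j}$ determine $V_j$. Hence
\begin{align*}
\sum_{i:\,i<j}H(S_{ij}|U)&\ge H\big((S_{ij})_{i<j}\big|V_{>j},U\big)=H(V_j|V_{>j},U)+H\big((S_{ij})_{i<j}\big|V_j,V_{>j},U\big)\\
&\ge H(V_j|V_{>j},U)+\sum_{i:\,i<j}H(S_{ij}|V_{>i},U),
\end{align*}
where the last step applies the chain rule in decreasing order of $i$.

Generate $U'=(U'_1,\ldots,U'_n)$ from $V$ by passing each $V_i$, independently, through the conditional distribution of $(V_{>i},U)$ given $V_i$. Then $H(S_{ij}|U')\le H(S_{ij}|U'_i)=H(S_{ij}|V_{>i},U)$. Summing the previous display over $j$ gives
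\begin{align}
\Sigma(U)\ge H(V|U)+\Sigma(U'). \label{eqn:telescope}
\end{align}
Since the channel from $V$ to $U'$ is a product channel,
\begin{align}
I(V;U')\le\sum_iI(V_i;U'_i)=\sum_iH(V_i)-H(V|U)\le nA-H(V|U). \label{eqn:cost}
\end{align}
Let $U^{(0)}$ be constant, and let $U^{(t+1)}=(U^{(t)})'$. By (\ref{eqn:cost}) and induction, $H(V|U^{(t)})\ge B-t(nA-B)$. Summing (\ref{eqn:telescope}) over $t=0,\ldots,r-1$ gives
\begin{align*}
rB-\binom r2(nA-B)\le\Sigma(U^{(0)})\le\binom n2\beta,
\end{align*}
which is (\ref{eqn:repair}). \qed

\end{document}
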